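# A short proof that four cosines agree in sign on at least 1/33 of a period

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zang, Zhao, Zhao and Zhou proved that four cosines with distinct positive integer frequencies have a common sign on at least $1/33$ of a period, with equality only for the dilates of $\{1,3,11,33\}$. We give a short self-contained proof, including the equality case. The main step is a packing argument for a lattice in $\mathbb R^3$. No tables or computer calculations are used.

## 1. Introduction

For a finite set $A$ of positive integers, let $U\subset\mathbb R$ be the set of $x$ for which the numbers $\cos\pi ax$, $a\in A$, are all positive or all negative. Put
$$P=P(A)=\tfrac12\,|U\cap[0,2]| .$$

**Theorem** (Zang–Zhao–Zhao–Zhou [5, Theorem 1.1]). *If $A$ consists of four distinct positive integers, then $P(A)\ge 1/33$. Equality holds if and only if $A=d\{1,3,11,33\}$ for a positive integer $d$.*

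**Previous work.** Gonçalves, Oliveira e Silva and Steinerberger [3] found the sharp bound $1/3$ for two frequencies. Dou, Goh, Liu, Legate and Pettigrew [1] found the sharp bound $1/9$ for three, and conjectured that $\{1,3,11,33\}$ is optimal for four. For $n$ frequencies, the bound $4^{1-n}$ was proved in [5] and independently by Giannitsi and Madrid [2].

To my knowledge, the only earlier proof of the Theorem is the one in Sections 3–8 and the two appendices of [5]. Its hard part is the case where two frequencies have ratio $3$, which is split according to parity.

- For odd frequencies, it uses Bernoulli-polynomial formulas for the ratios $3$, $7$ and $11$, a long arithmetic case analysis, and interval tables for twelve triples and ten quadruples.
- For mixed parity, it uses correlation estimates on cyclic groups. These also give the sharper bound $1/24$ for mixed parity, a separate theorem that is not reproved here.

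**What is new.** We replace the whole treatment of the ratio $3$ by one argument that covers all parities. When $A=\{a,3a,b,c\}$, the number $P$ is the proportion of a line in $\mathbb R^3$ that lies in a lattice of unit cubes. If the cubes are shrunk to half their side, some parallel line has proportion at least $1/96$ in the small cubes. If this line meets two or more small cubes per period, taking differences gives $P\ge 3/96>1/33$. So it meets only one, and the frequencies, suitably normalized, are at most $48$. A second averaging shows that the two smaller of $3a,b,c$ have sum at most $14$ (Proposition 3). The remaining possibilities are settled in Section 5.

**Credit for ideas.** Lemma 2, which produces the ratio $3$, is a condensed form of arguments in [5, Propositions 3.9 and 5.1, Lemma 7.2]. Averaging over translates of a half-size box is the classical method of Minkowski and Blichfeldt, and is used with a factor $2$ in [2, 5]. Our factor $3$ is a variant of known sumset bounds for sets on parallel lines; see [4]. The pigeonhole step in Section 5 is that of Thue's lemma. Everything we use is proved below.

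## 2. Normalization

Dilating $A$ does not change $P$. Call $A$ *reduced* if its elements have the same parity and there is no integer $m\ge2$ for which $A/m$ is again a set of integers of the same parity. Every set is proportional to a reduced one: divide by the greatest common divisor, and then double if both parities occur.

Let $A$ be reduced and let $M=\max A$. Then $U+1=U$, so $P$ is the measure of $U$ in $\mathbb R/\mathbb Z$. The set $U$ contains the *central arc* $|x|<1/(2M)$. Hence
$$P=\frac1M+e, \tag{1}$$
where $e\ge 0$ is the measure of the part of $U$ outside the central arc.

**Lemma 1.** *Let $A$ be reduced, with largest element $M$ and second largest element $M'$. If $P\le1/33$, then either $M'>11$ or $(M',M)=(11,33)$.*

*Proof.* Consider the proportion of $(0,T)$ on which $\cos\pi Mx>0$. It is nondecreasing in $T$ where $\cos\pi MT>0$, and decreasing where $\cos \pi MT<0$. The decreasing stretches end at $T=(4j+3)/(2M)$, $j\ge0$, where the proportion is $(2j+1)/(4j+3)$. So the proportion is at least $1/3$, with equality only at $T=3/(2M)$.

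All the other cosines are positive for $|x|<1/(2M')$. Taking $T=1/(2M')$ gives $P\ge1/(3M')$, with strict inequality unless $M=3M'$. ∎

## 3. Two of the frequencies have ratio 3

**Lemma 2.** *If $|A|=4$ and $P\le1/33$, then $A$ contains a pair $\{a,3a\}$.*

*Proof.* In this proof we normalize by $\gcd A=1$. Let $s_a(x)=\operatorname{sgn}\cos\pi ax$, and let $\mathbb E$ denote the mean over $[0,2]$. Almost everywhere, $16\cdot\mathbf 1_U=\prod(1+s_a)+\prod(1-s_a)$. Hence
$$8P=1+S+Q,\qquad S=\sum_{a<b}\mathbb E\,s_as_b,\qquad Q=\mathbb E\prod_{a\in A}s_a .$$

If $a/b=u/w$ in lowest terms, call $H=uw$ the *height* of the pair $\{a,b\}$. Let $\chi$ be the nontrivial character modulo $4$. Since $s_a(x)=\frac4\pi\sum_{k\ge1}\frac{\chi(k)}k\cos\pi kax$, Parseval's identity gives the formula of [3]:
$$\mathbb E\,s_as_b=\frac8{\pi^2}\sum_{k\ge1}\frac{\chi(uk)\chi(wk)}{uwk^2}=\frac{\chi(H)}H .$$
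Suppose that no pair has ratio $3$. Then each of these correlations is at least $-1/7$, and pairs of opposite parity have correlation $0$.

Write $F^*(x)=F(x+\frac12)$. For odd $a$, the double-angle formula gives $s_a(x)s_a^*(x)=s_a^*(2x)$. So if $F$ is a product of functions $s_a$ with $a$ odd, then
$$\mathbb E\,FF^*=\mathbb E\,F^*=\mathbb E\,F. \tag{2}$$

*One or three odd frequencies.* The shift $x\mapsto x+1$ shows that $Q=0$. Only three pairs have equal parity, so $8P\ge4/7>8/33$.

*Two odd frequencies.* Let $F$ be the product of the $s_a$ with $a$ odd, and $G$ the product of those with $a$ even. Then $G^*=\eta G$ for a constant $\eta=\pm1$. By (2),
$$2Q=\mathbb E\,(F+\eta F^*)G\ \ge\ -\mathbb E\,|F+\eta F^*|=-\mathbb E\,(1+\eta FF^*)=-1-\eta\,\mathbb EF .$$
Thus $8P\ge\frac12+(1-\frac\eta2)\mathbb EF+\mathbb EG$. If $\eta=-1$, then $\mathbb EG=0$. So for either sign, $8P\ge\frac12-\frac32\cdot\frac17=\frac27>\frac8{33}$.

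*Four odd frequencies.* For $F=\prod s_a$, (2) gives $0\le\mathbb E\,(1+F)(1+F^*)=1+3Q$. Therefore
$$-S\ \ge\ \frac23-\frac8{33}=\frac{14}{33}=\frac27+\frac1{11}+\frac1{21}. \tag{3}$$
A pair has negative correlation exactly when its members differ modulo $4$, and its height is then one of $7,11,15,\dots$. At most two pairs have height $7$: otherwise $A=\{1,7,49,343\}$, and $-S=\frac37-\frac2{49}+\frac1{343}$ violates (3).

It follows from (3) that there are more than three negative pairs. So there are exactly four, and they form a $4$-cycle. Both $\frac17+\frac3{11}$ and $\frac27+\frac2{15}$ are less than $\frac{14}{33}$. Hence the four heights are $7,7,11,H$, with $H\le21$ by (3).

The ratios around the cycle have product $1$, so $11\mid H$, and $H=11$. These ratios are therefore $7,\frac17,11,\frac1{11}$ in some order. Reciprocal ratios are not adjacent, because the frequencies are distinct. Thus $A=\{1,7,11,77\}$, which contradicts Lemma 1. ∎

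## 4. The packing argument

**Proposition 3.** *Let $A=\{a,3a,b,c\}$ be reduced, with $P\le1/33$. Let $M>p>q$ be the numbers $3a,b,c$ in decreasing order. Then*
$$33\le M<48,\qquad e<\frac1{100},\qquad p+q\le14 .$$

*Proof.* Note that $M=\max A$, so $M\ge33$ by (1).

**Step 1: the lattice.** The functions $\cos\pi y$ and $\cos3\pi y$ have a common sign exactly when $|y-i|<1/6$ for some integer $i$. That sign is then $(-1)^i$. Put
$$v=(3a,b,c),\qquad K=(-\tfrac12,\tfrac12)^3,\qquad L=\{(3i,j,k): i,j,k\in\mathbb Z,\ i\equiv j\equiv k \bmod 2\}.$$
Then $U$ is the disjoint union of the intervals
$$I_\lambda=\{x: xv\in\lambda+K\},\qquad\lambda\in L .$$

The lattice $L$ has determinant $12$. Since $A$ is reduced, $v$ is a primitive vector of $L$. Hence $\Gamma=L/\mathbb Zv$ is isomorphic to $\mathbb Z^2$, and we order it lexicographically.

We have $I_{\lambda+v}=I_\lambda+1$. So the length $h(\lambda)=|I_\lambda|$ is a function on $\Gamma$, and $P=\sum_{\lambda\in\Gamma}h(\lambda)$. As $h$ is even and $h(0)=1/M$,
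$$\sum_{\lambda>0}h(\lambda)=\frac e2. \tag{4}$$

**Step 2: cubes of half the side.** Let $D=(-\frac14,\frac14)^3$. For $z\in\mathbb R^3$, let $\ell(z)$ be the length of the interval $J_z=\{x:xv\in z+D\}$. Then $\ell(z+v)=\ell(z)\le1/(2M)$. Since $D-D=K$, we have $J_{z+\lambda}-J_{z+\mu}\subset I_{\lambda-\mu}$ for $\lambda,\mu\in L$. Therefore
$$h(\lambda-\mu)\ge\ell(z+\lambda)+\ell(z+\mu)\quad\text{if both terms on the right are positive.} \tag{5}$$

Write $t_+=\max(t,0)$. For $u\ge0$, define the $L$-periodic function
$$f_u(z)=\sum_{\lambda\in\Gamma}\bigl(\ell(z+\lambda)-u\bigr)_+ .$$
The number $(\ell(z)-u)_+$ is the length of $J_z\cap(J_z-u)=\{x:xv\in z+B\}$. Here $B=D\cap(D-uv)$ is a box whose sides are $(\frac12-uM)_+$, $(\frac12-up)_+$ and $(\frac12-uq)_+$. It follows that
$$f_u(z)=\int_0^1\sum_{\lambda\in L}\mathbf 1_B(xv-z-\lambda)\,dx,$$
and only finitely many terms contribute. Averaging over $z\in\mathbb R^3/L$ gives
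$$\operatorname{mean}f_u=\frac{\operatorname{vol}B}{12}=\frac1{96}\,(1-2uM)_+(1-2up)_+(1-2uq)_+ . \tag{6}$$

**Step 3: gaining a factor 3.** We claim that *if at least two terms of the sum $f_0(z)$ are positive, then*
$$e\ge2f_0(z)\qquad\text{and}\qquad P\ge3f_0(z). \tag{7}$$

List the classes that give positive terms as $\lambda_1<\dots<\lambda_m$, and put $\ell_i=\ell(z+\lambda_i)$. Repeat the following operation until only one class remains. If the current list is $\lambda_i<\dots<\lambda_j$, record the difference $\lambda_j-\lambda_i$, and then delete the end of the list with the smaller value of $\ell$ (either end in a tie).

The recorded differences are positive and strictly decreasing, hence distinct. By (4) and (5),
$$\frac e2\ \ge\sum_{\text{recorded pairs}}(\ell_i+\ell_j).$$
Every index occurs in some recorded pair, so $e/2\ge f_0(z)$. Also, each summand is at least twice the value deleted at that step, and the one surviving value is at most $1/(2M)$. So
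$$\frac e2\ge2f_0(z)-\frac1M. \tag{8}$$
Adding these two bounds and using (1) gives $P\ge3f_0(z)$. This proves (7).

**Step 4: two averages.** By (6), some $z$ has $f_0(z)\ge1/96$. Since $P<3/96$, (7) shows that this sum has only one positive term. That term is at most $1/(2M)$, so $M\le48$. Hence
$$0\le e\le\delta_0:=\frac1{33}-\frac1M\le\frac1{33}-\frac1{48}<\frac1{100}.$$

Now let $\delta_0<\delta<1/M$. For every $z$,
$$f_0(z)\le\frac\delta2+f_{\delta/2}(z).$$
This is trivial if $f_0(z)$ has at most one positive term. Otherwise $f_0(z)\le e/2<\delta/2$ by (7). Averaging with (6), we obtain
$$1-(1-\delta M)(1-\delta p)(1-\delta q)\le48\,\delta .$$
Divide by $\delta$ and let $\delta\downarrow\delta_0$. Since $1-\delta_0M=2-M/33$, the result is
$$M+\Bigl(2-\frac M{33}\Bigr)\rho\le48,\qquad\text{where }\rho=p+q-\delta_0\,pq>0 .$$
Thus $M<48$. Moreover $\rho\le15$, since otherwise the left side would exceed $30+6M/11\ge48$.

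Finally, $\sigma=p+q$ is even and less than $96$, and $\rho\ge\sigma-\sigma^2/400$. The last expression exceeds $15$ for $16\le\sigma\le96$. Hence $\sigma\le14$. ∎

## 5. Proof of the Theorem

First let $A=\{1,3,11,33\}$ and $|x|\le1/2$. The frequencies $1$ and $3$ have a common sign only for $|x|<1/6$, where both cosines are positive. The cosines of frequencies $11$ and $33$ are both positive only if $11x$ is at distance less than $1/6$ from an even integer. As $|11x|<2-1/6$, that integer is $0$. So $U$ is just the central arc, and $P=1/33$.

It remains to show that a reduced quadruple with $P\le1/33$ equals $\{1,3,11,33\}$. By Lemma 2, we may write $A=\{a,3a,b,c\}$ with $b<c$, and Proposition 3 applies.

### Case 1: $M=c$

Here $\{p,q\}=\{3a,b\}$, and $p$ is the second largest element of $A$. So $p\ge11$ by Lemma 1. Since $p+q\le14$, $p\equiv q \pmod 2$ and $3\mid pq$, the pair $(p,q)$ is $(11,3)$ or $(12,2)$.

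If $(p,q)=(11,3)$, then Lemma 1 gives $M=33$, and $A=\{1,3,11,33\}$.

If $(p,q)=(12,2)$, then $A=\{2,4,12,M\}$, and the first three cosines are negative on $(\frac14,\frac7{24})$. This interval has length $\frac1{24}$, which is less than the period $2/M$ of $\cos\pi Mx$. So $\cos\pi Mx$ is positive on a part of it of measure at most $1/M$. Hence $e\ge\frac1{24}-\frac1{33}=\frac1{88}$, contradicting $e<\frac1{100}$.

### Case 2: $M=3a$

Here $11\le a\le15$ and $b<c\le13$. Put $w=\bigl(\frac{b-a}2,\frac{c-a}2\bigr)\in\mathbb Z^2$.

Let $R\subset\{0,1,2,3\}^2$ have more than $a$ elements. The $a$ translates $R+iw$, $0\le i<a$, cannot be pairwise disjoint in $(\mathbb Z/a\mathbb Z)^2$. So there are $i\not\equiv0\pmod a$ and $(r,r')\in R-R$ with $iw\equiv(r,r')\pmod a$.

For $x=i/a+y$, we then have, modulo $2$,
$$ax\equiv i+ay,\qquad bx\equiv i+\frac{2r}a+by,\qquad cx\equiv i+\frac{2r'}a+cy .$$
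Consequently $x$ lies in $U$, outside the central arc, whenever
$$|y|<\frac1{6a},\qquad\Bigl|\frac{2r}a+by\Bigr|<\frac12,\qquad\Bigl|\frac{2r'}a+cy\Bigr|<\frac12. \tag{9}$$

- **$a=14$ or $15$.** Take $R=\{0,1,2,3\}^2$. Then $|2r/a|$ and $|2r'/a|$ are at most $3/7$, so (9) holds for $|y|<\frac1{14\cdot13}$. Thus $e\ge1/91$, a contradiction.

- **$a=12$ or $13$.** Take $R=\{0,1,2,3\}^2\setminus\{(3,0),(3,3)\}$. Then at most one of $r,r'$ equals $\pm3$. Let $0<|y|<1/78$, with the sign of $y$ opposite to that of this exceptional number, if there is one. Since $0<|by|,|cy|<1/6$, (9) holds. Thus $e\ge1/78$, a contradiction.

- **$a=11$.** Now $M=33$, so $e=0$ by (1). Take $R=\{0,1,2\}\times\{0,1,2,3\}$, so that $|2r/a|\le\frac8{22}$ and $|2r'/a|\le\frac{12}{22}$. If $c>3$, then (9) holds whenever $r'y\le0$ and $|y|$ is slightly larger than $1/(22c)$. This would give $e>0$. So $c\le3$. Since $b<c$ are odd, $A=\{1,3,11,33\}$.

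Thus every quadruple with $P\le1/33$ is proportional to $\{1,3,11,33\}$. It is then an integer dilate of that set, and has $P=1/33$. ∎
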